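\documentclass[onecolumn,english]{revtex4-1}
\usepackage{amsmath,amssymb}
\newcommand{\av}[1]{\langle #1\rangle}
\newcommand{\gd}{\gamma^{\downarrow}}
\newcommand{\gu}{\gamma^{\uparrow}}
\newcommand{\nb}{\bar n}
\newcommand{\im}{\operatorname{Im}}

\begin{document}
\title{Classical and Entangled Regimes of Cavity Quantum Electrodynamics with
Optically Cooled Nitrogen Vacancy Center Spins at Room Temperature}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Optical pumping allows nitrogen vacancy center spins to couple strongly to a
microwave resonator at room temperature. The theory of this regime rests on
truncated moment equations, and it has left open whether the resulting cavity
quantum electrodynamics (C-QED) effects can involve entanglement. Here we analyze
the many-spin master equation without truncation and at finite spin number. We
establish Rabi oscillations and splitting with explicit error bounds that hold at
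all times. We then find the exact threshold for entanglement generation. If
$\sum_j g_j^2/\gd_j\le\kappa\nb$, with single-spin couplings $g_j$, downward rates
$\gd_j$ and resonator heating rate $\kappa\nb$, a classical stochastic process
solves the master equation, and no drive can entangle an initially classical
state. The bound cannot be improved, and it covers previously predicted
room-temperature superradiance pulses. Above the threshold, we prove that inverted
spins can become entangled with a resonator holding thousands of thermal photons.
For pure spins and a sufficiently hot resonator, it is enough to exceed the
threshold by any factor above $4/3$.
\end{abstract}
\maketitle

\paragraph{Introduction}
Ensembles of nitrogen vacancy (NV$^-$) center spins in cryogenic microwave
resonators display collective Rabi oscillations \cite{Putz} and superradiance
\cite{Angerer}. Zhang \textit{et al.} \cite{Zhang} predicted that optical spin
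cooling brings these cavity quantum electrodynamics (C-QED) effects to room
temperature, and suggested applications in quantum sensing and information
processing. Their calculation has since been extended to the multi-level NV$^-$
structure \cite{Zhang2}, and experiments under ambient conditions have shown
strong coupling, mode cooling \cite{Fahey,Wang} and superradiant masing \cite{Wu}.

These systems are modeled by mean-field or cumulant equations, whose accuracy is
not guaranteed by a large spin number $N$ alone \cite{Fowler}. The rigorous
results of Refs.~\cite{HeppLieb,Carollo} concern $N\to\infty$ at fixed time, and
the error bound of Ref.~\cite{Carollo} grows exponentially with time. Moreover,
neither a Rabi splitting nor a large Dicke quantum number shows that the state is
nonclassical.

In this article we obtain three results for the master equation of
Ref.~\cite{Zhang}. We bound the mean-field error at finite $N$ and for all times,
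which proves the predicted Rabi effects. We determine the exact cooling rate
beyond which no entanglement can be generated. Finally, we show that at lower
cooling rates the onset of superradiance can entangle the spins with a
room-temperature field. The derivations are analytical and are given in the
appendices. All quoted numbers are evaluations of closed formulas.

\paragraph{Nitrogen Vacancy Center Spin Ensemble}
As in Ref.~\cite{Zhang}, we keep the two spin levels $|1\rangle,|2\rangle$ that
couple to the resonator, and write $\sigma_j=|1\rangle\langle2|$ for spin $j$.
Phonons excite a spin at the rate $\gu=\gamma_sn_s^{th}$. Phonons and optical
cooling de-excite it at the rate $\gd=\gamma_s(1+n_s^{th})+\eta_s$, and it
dephases at the rate $\chi$. The relaxation rates and the polarization of an
uncoupled spin are
\begin{equation}
\gamma_1=\gd+\gu,\qquad \gamma_2=\gamma_1/2+\chi,\qquad P=(\gd-\gu)/\gamma_1 .
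\end{equation}
For illustration we use the two parameter sets of Ref.~\cite{Zhang} at $293$~K,
called the Rabi set and the superradiance set, see Appendix~\ref{app:par}.

\paragraph{Quantum Master Equation}
In a rotating frame and with $\hbar=1$, the density operator obeys
\begin{align}
\dot\rho={}&-i[H,\rho]+\kappa(\nb+1)\mathcal D[a]\rho+\kappa\nb\,\mathcal D[a^\dagger]\rho
+\sum_j\mathcal L_j\rho,\label{eq:me}\\
H={}&\Delta_ca^\dagger a+F(t)a^\dagger+F^*(t)a+\sum_jg_j(a^\dagger\sigma_j+\sigma_j^\dagger a),\nonumber\\
\mathcal L_j\rho={}&-i\Delta_j[\sigma_j^\dagger\sigma_j,\rho]+\gd_j\mathcal D[\sigma_j]\rho
+\gu_j\mathcal D[\sigma_j^\dagger]\rho+2\chi_j\mathcal D[\sigma_j^\dagger\sigma_j]\rho.\nonumber
\end{align}
Here $\mathcal D[o]\rho=o\rho o^\dagger-\frac12\{o^\dagger o,\rho\}$, $\kappa$ is
the photon loss rate, $\nb$ the thermal photon number, $F(t)$ the drive, $g_j\ge0$
the couplings, and $\Delta_c,\Delta_j$ the detunings. We consider initial states
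with finite photon-number moments.

\paragraph{Fluctuations of Collective States}
We describe inhomogeneous frequencies, couplings and pumping by sub-ensembles $k$
of $N_k$ identical spins, with collective spins $\vec J_k$ and $P_k>0$. The number
$L_k=N_kP_k$ plays the role of twice the Dicke quantum number. Let
$\alpha,\bar J_k,M_k$ solve the mean-field equations for $a,J_k^-,J_k^z$,
\begin{equation}
\begin{aligned}
\dot\alpha&=-(\kappa/2+i\Delta_c)\alpha-iF-i\textstyle\sum_kg_k\bar J_k,\\
\dot{\bar J}_k&=-(\gamma_{2k}+i\Delta_k)\bar J_k+2ig_kM_k\alpha,\\
\dot M_k&=-\gamma_{1k}(M_k+L_k/2)-2g_k\im(\alpha^*\bar J_k),
\end{aligned}\label{eq:mb}
\end{equation}
starting from $\alpha=\bar J_k=0$, $M_k=-L_k/2$. With $b=a-\alpha$,
$\delta J_k^-=J_k^--\bar J_k$ and $\delta J_k^z=J_k^z-M_k$, the quantity
\begin{equation}
W=\av{b^\dagger b}+\tfrac12+\sum_k\av{\delta\vec J_k^{\,2}}/L_k
\end{equation}
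counts the quanta by which the exact state deviates from this trajectory. It is a
weighted form of the mean-square error of Ref.~\cite{Carollo}. The weights are
chosen so that the large collective coupling drops out of $\dot W$.

Set $g=\max_kg_k$ and $\Gamma_2=\min_k\gamma_{2k}$. Choose
$0<\Gamma_1\le\min_k\gamma_{1k}$ such that $\tilde\kappa=\kappa-2\Gamma_1$ and
$\tilde\gamma=\Gamma_2-\Gamma_1$ are positive, and let
$\nu=\kappa(\nb+\frac12)+\sum_k(\gamma_{1k}+\gamma_{2k})/P_k$.

\textit{Result 1. Let the drive have any waveform with $|F(t)|\le F_0$, and let
$f=g^2F_0^2/(\tilde\kappa^2\Gamma_1\tilde\gamma)<1$. Then, for every initial state
and all $t\ge0$,}
\begin{equation}
W(t)\le W_*+\max\{W(0)-W_*,0\}\,e^{-2\Gamma_1(1-f)t},\qquad
W_*=\frac{\nu}{2\Gamma_1(1-f)}.\label{eq:W}
\end{equation}

The proof is in Appendix~\ref{app:W}. At given $f$, the bound $W_*$ is independent
of the spin numbers, the detunings and the collective coupling. The product of a
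thermal field and optically cooled spins has $W(0)\le W_*$, so that $W\le W_*$ at
all times. The restriction on the drive is nearly optimal. For
$\gamma_1\ll\kappa,\gamma_2$, optical bistability \cite{Bonifacio} rules out a
general bound of this form beyond $f=27/16$.

\paragraph{Rabi Oscillations and Splitting at Room Temperature}
Replacing $M_k$ by $-L_k/2$ in Eq.~\eqref{eq:mb} gives the familiar model of
coupled oscillators \cite{Diniz,Zhang}, whose field amplitude we call $\alpha_L$.
Result~1 turns this model into a controlled approximation. For the product initial
state, Appendix~\ref{app:lin} gives
\begin{equation}
\sup_t|\av a-\alpha_L|\le\frac{\theta\sup_t|\alpha_L|+gt_hW_*}{1-\theta},\qquad
\theta=2gt_h\Big(\sqrt{W_*}+\frac{F_0^2}{\tilde\kappa\Gamma_1\sqrt{\min_kL_k}}\Big),\label{eq:lin}
\end{equation}
provided $\theta<1$. Here $t_h\le1/\min(\kappa/2,\Gamma_2)$ is the response time
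of the oscillator model. The inequality also holds with both suprema replaced by
$\limsup_{t\to\infty}$.

For the Rabi set with $\eta_s=10^4\,\mathrm s^{-1}$ and the continuous probe of
Ref.~\cite{Zhang}, we have $f=0.096$, and the right-hand side is below
$0.018\sup|\alpha_L|+2.3$. After a resonant probe is switched on,
\begin{equation}
i\alpha_L(t)\simeq16.5+e^{-t/106\,\mathrm{ns}}\,(99.2\sin\omega_Rt-16.5\cos\omega_Rt),
\qquad\omega_R=2\pi\times15.7\ \mathrm{MHz},
\end{equation}
and the exact amplitude stays within $4.4$ of $\alpha_L$ at all times. This
resolves about five Rabi periods. At long times, $|\av a|=16.5\pm2.6$ for a
resonant probe and $|\av a|=535\pm12$ for a probe detuned by
$\pm g\sqrt{NP}=\pm2\pi\times15.8$~MHz, where the intervals are strict bounds. The
oscillations and the splitting are thus properties of Eq.~\eqref{eq:me} itself, at
$N=2.5\times10^{12}$.

\paragraph{Absence of Entanglement under Strong Optical Cooling}
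We call a state classical if it is a mixture of products
$|\alpha\rangle\langle\alpha|\otimes\rho_1\otimes\dots\otimes\rho_N$ of a coherent
state and single-spin states. A classical state has no entanglement across any
partition, and its field has a positive Glauber distribution. A thermal field
together with independently pumped spins is classical. In the next result every
spin may have its own parameters, and the drive may have any strength.

\textit{Result 2. Equation~\eqref{eq:me} keeps all classical states classical if
and only if}
\begin{equation}
\sum_{j=1}^N\frac{g_j^2}{\gd_j}\le\kappa\nb.\label{eq:thr}
\end{equation}
\textit{In that case the exact solution for a classical initial state is the
average $\rho(t)=\mathbb E\big[|\alpha\rangle\langle\alpha|\otimes\bigotimes_j\rho_j\big]$
over the It\^o process}
\begin{equation}
\begin{aligned}
d\alpha={}&\Big[-\Big(\frac\kappa2+i\Delta_c\Big)\alpha-iF-i\sum_jg_js_j\Big]dt
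-i\sum_j\frac{g_j}{(\gd_j)^{1/2}}\,d\xi_j
+\Big(\kappa\nb-\sum_j\frac{g_j^2}{\gd_j}\Big)^{1/2}d\xi_0,\\
d\rho_j={}&\big(\mathcal L_j\rho_j-ig_j[\alpha^*\sigma_j+\alpha\sigma_j^\dagger,\rho_j]\big)dt
+(\gd_j)^{1/2}\big[(\sigma_j-s_j)\rho_j\,d\xi_j^*+\mathrm{h.c.}\big].
\end{aligned}\label{eq:sde}
\end{equation}
\textit{Here $s_j=\operatorname{tr}(\sigma_j\rho_j)$, and $\xi_0,\dots,\xi_N$ are
independent complex Wiener processes with $d\xi\,d\xi^*=dt$ and $d\xi^2=0$. If
Eq.~\eqref{eq:thr} fails, there is a classical state that becomes entangled
immediately.}

The proof is in Appendix~\ref{app:sde}. The second line of Eq.~\eqref{eq:sde}
describes a fictitious heterodyne measurement of the decay of each spin
\cite{Wiseman}. The measured currents drive the resonator, and
Eq.~\eqref{eq:thr} says that their shot noise fits within the thermal noise that
is present anyway.

The replacement of a noisy interaction by measurement and feedback is known from
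classical-quantum dynamics \cite{Diosi,Oppenheim} and from bounds on
gravitationally induced entanglement \cite{Kafri,Li}. Stochastic coherent states
have been used for qubits driven by a thermal mode without back action
\cite{Agusti}, and ideal Dicke decay has separable unravelings
\cite{Rosario,Bostan}. Result~2 includes the full back action on the resonator,
holds at strong coupling with drive and disorder, and gives the exact boundary.

For identical spins, Eq.~\eqref{eq:thr} is a condition on the cooling rate,
\begin{equation}
\eta_s\ge\eta_*=\frac{Ng^2}{\kappa\nb}-\gamma_s(1+n_s^{th}),\qquad
\kappa\nb\simeq\frac{k_BT}{\hbar Q},
\end{equation}
where $Q$ is the quality factor. The superradiance set has
$\eta_*=2.3\times10^4\,\mathrm s^{-1}$. The two strongest superradiance pulses of
Ref.~\cite{Zhang}, at $\eta_s=2.5\times10^4$ and $10^6\,\mathrm s^{-1}$, therefore
contain no entanglement during driving, emission or re-cooling. The Rabi set has
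$\eta_*=1.24\times10^6\,\mathrm s^{-1}$. At $\eta_s=2\times10^6\,\mathrm s^{-1}$
it combines a polarization above $99\%$ and a splitting of about $38$~MHz with an
exactly classical state. Faster cooling increases the Dicke quantum number, but
beyond $\eta_*$ it excludes the generation of spin squeezing, squeezed microwaves
and spin-photon entanglement.

\paragraph{Entangled Onset of Superradiance at Room Temperature}
The entangling state used in the proof of Result~2 has an empty resonator. We now
show that entanglement also arises from a thermal field. Consider $N$ identical,
resonant spins without drive, and let $G=g\sqrt N$. At $t=0$ the field is thermal
with $\nb$ photons, and each spin is independently in the inverted state
$q_0|1\rangle\langle1|+(1-q_0)|2\rangle\langle2|$. Spins that are cooled and then
inverted while decoupled from the resonator have $q_0=\gu/\gamma_1$. We monitor
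\begin{equation}
E=\frac1N\Big(\av{J^-J^+}-\frac{(\im\av{aJ^+})^2}{\av{a^\dagger a}}\Big).
\end{equation}
For a mixture of products of a field state and an ensemble state, the
Cauchy-Schwarz inequality gives
$|\av{aJ^+}|^2\le\av{a^\dagger a}\av{J^-J^+}$. Hence $E<0$ certifies spin-photon
entanglement. This criterion is of the Hillery-Zubairy type \cite{Hillery}.

\textit{Result 3. Let $\epsilon\le1/50$ and $0<\tau\le3/(\kappa\nb)$ satisfy}
\begin{equation}
\max\Big\{\frac1\nb,\ G^2\tau^2,\ (\kappa+\gamma_2)\tau,\ q_0+\gamma_1\tau\Big\}\le\epsilon,
\qquad N\ge\frac{25\,\nb^2}{\epsilon\,G^2\tau^2}.\label{eq:hyp}
\end{equation}
\textit{Then $|E(\tau)-E_0(\tau)|\le12\,\epsilon E_+$, where}
\begin{equation}
E_0(\tau)=q_0+\gd\tau-G^2\tau^2+\tfrac13\kappa\nb\,G^2\tau^3\label{eq:E0}
\end{equation}
\textit{and $E_+$ is the sum of the absolute values of these four terms.}

The proof is in Appendix~\ref{app:ent}. The thermal photons present at $t=0$
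cancel from $E_0$, and the field temperature enters only through the heating rate
$\kappa\nb$. Such insensitivity to the initial temperature is known for one atom
in a lossless cavity \cite{Bose,Scheel} and for linearly coupled oscillators
\cite{Filip}. Result~3 establishes it for the dissipative many-spin system, with
the spin nonlinearity under control at finite $N$.

For pure spins and $\tau=3/(2\kappa\nb)$, we get $E_0=\tau[\gd-3G^2/(4\kappa\nb)]$
and $E_+=\tau[\gd+9G^2/(4\kappa\nb)]$. In the hot regime
$\kappa\nb\gg G,\kappa,\gamma_2$ and for large $N$, we can take $\epsilon$
arbitrarily small. A thermal field then becomes entangled with the spins for any
fixed ratio
\begin{equation}
\frac{Ng^2}{\gd\,\kappa\nb}>\frac43,
\end{equation}
whereas Result~2 forbids this, under any drive, for ratios up to $1$.

For optically cooled spins, weak pumping leaves $q_0\le\gu/\gd$ too large, and
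strong pumping increases $\gd\tau$. The choice $\tau=9/(5\kappa\nb)$,
$\gd=(\gu/\tau)^{1/2}$ makes $E_0$ negative whenever
$G^4>\frac{3125}{729}\gu(\kappa\nb)^3$. For the ensemble of the Rabi set, this
leading-order condition reads $Q>1.4\times10^4$, about four times the value in
Ref.~\cite{Zhang}.

For a complete example, we combine that ensemble with $Q=4\times10^4$, a quality
factor reached at room temperature in Ref.~\cite{Wu}. With
$\eta_s=10^6\,\mathrm s^{-1}$ and $\tau=1$~ns, Eq.~\eqref{eq:hyp} holds for
$\epsilon=0.018$, and
\begin{equation}
E(\tau)=(-6.4\pm4.8)\times10^{-3}<0 .
\end{equation}
The spins are thus entangled with a mode that started with $2269$ thermal photons
and remains in contact with its $293$~K environment. In the same resonator,
$\eta_s\ge1.5\times10^7\,\mathrm s^{-1}$ makes entanglement impossible.

This example is a statement about the two-level, rotating-wave model
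\eqref{eq:me}, and is not yet an experimental design. It uses the value
$q_0=2.2\times10^{-3}$ given by that model, whereas the multi-level calculation of
Ref.~\cite{Zhang2} saturates near $q_0=0.15$. It also assumes that the coupling is
switched on in much less than a nanosecond, and on that time scale an experiment
would have to account for counter-rotating terms.

\paragraph{Conclusions}
We have treated the room-temperature master equation for optically cooled NV$^-$
spins without a moment closure. Its Rabi oscillations and splitting follow the
coupled-oscillator model within explicit bounds at all times. Its ability to
generate entanglement is decided by the ratio of $\sum_jg_j^2/\gd_j$ to the heating
rate $\kappa\nb$. Up to unit ratio, even strong coupling and superradiance are
reproduced exactly by a classical process. For larger ratios and sufficiently pure
spins, the onset of superradiance entangles the ensemble with the hot field.
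Applications that rely on generating entanglement therefore need a high quality
factor and high spin purity, and they need the cooling rate to stay below $\eta_*$
while the spins interact with the resonator.

\appendix

\section{Time-Uniform Bound on the Fluctuations}\label{app:W}

Write $b=b_1+ib_2$ with Hermitian $b_1,b_2$, and define
\[
u=\av{b_1^2+b_2^2}=\av{b^\dagger b}+\tfrac12,\qquad
x_k=\av{(\delta J_k^x)^2+(\delta J_k^y)^2},\qquad y_k=\av{(\delta J_k^z)^2}.
\]
With $X=\sum_kx_k/L_k$ and $Y=\sum_ky_k/L_k$ we have $W=u+X+Y$. Equations
\eqref{eq:me} and \eqref{eq:mb} give
\begin{equation}
\dot u=-\kappa u+\kappa(\nb+\tfrac12)+2\sum_kg_k\im\av{b^\dagger\delta J_k^-}.\label{eq:u}
\end{equation}
For the spins we use
\[
x_k+y_k=\av{\vec J_k^{\,2}}-2\operatorname{Re}(\bar J_k^*\av{J_k^-})-2M_k\av{J_k^z}+|\bar J_k|^2+M_k^2 .
\]
The coherent dynamics conserves $\vec J_k^{\,2}$ and $|\bar J_k|^2+M_k^2$, so no
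third moments appear. Differentiating the two cross terms gives the coherent
contribution
\begin{equation}
(\dot x_k+\dot y_k)_{\rm coh}=4g_k\im\av{b^\dagger(M_k\,\delta J_k^--\bar J_k\,\delta J_k^z)}.\label{eq:coh}
\end{equation}
Let $\mathcal L^\dagger$ be the adjoint of the spin dissipators. For a Cartesian
component $A=\sum_jA_j$ with $A_j^2=1/4$, we have
$\mathcal L^\dagger(A^2)=\{A,\mathcal L^\dagger A\}-\sum_j\{A_j,\mathcal L^\dagger A_j\}$.
Each spin contributes $\gamma_2/2$ to the last term for the $x$ and $y$
components, and $\gamma_1(1+P\sigma_j^z)/2\le\gamma_1$ for the $z$ component. Hence
\begin{equation}
(\dot x_k+\dot y_k)_{\rm diss}\le-2\gamma_{2k}x_k-2\gamma_{1k}y_k+N_k(\gamma_{1k}+\gamma_{2k}).\label{eq:diss}
\end{equation}

Let $d_k=M_k+L_k/2$. In $\dot W$, the coupling terms of Eqs.~\eqref{eq:u} and
\eqref{eq:coh} add up to
$\sum_k(4g_k/L_k)\im\av{b^\dagger(d_k\delta J_k^--\bar J_k\delta J_k^z)}$. The
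Cauchy-Schwarz inequality gives
\[
|\im\av{b^\dagger\delta J_k^-}|=|\av{b_1\delta J_k^y+b_2\delta J_k^x}|\le\sqrt{ux_k},
\qquad|\av{b^\dagger\delta J_k^z}|\le\sqrt{uy_k}.
\]
With $D_z=\sum_kd_k^2/L_k$ and $D_\perp=\sum_k|\bar J_k|^2/L_k$, we obtain
\begin{equation}
\dot W\le\nu-2\Gamma_1W-\tilde\kappa u-2\tilde\gamma X+4g\sqrt{uD_zX}+4g\sqrt{uD_\perp Y}.\label{eq:main}
\end{equation}

The same cancellation occurs for $V=|\alpha|^2+D_\perp+D_z$. From
Eq.~\eqref{eq:mb},
\[
\dot V\le-\kappa|\alpha|^2+2F_0|\alpha|-2\Gamma_2D_\perp-2\Gamma_1D_z
\le-2\Gamma_1V-2\tilde\gamma D_\perp+F_0^2/\tilde\kappa .
\]
In terms of $v=2g^2V/(\tilde\kappa\tilde\gamma)$, this reads
\begin{equation}
4g^2D_\perp/\tilde\kappa\le2\Gamma_1(f-v)-\dot v.\label{eq:v}
\end{equation}
Since $v(0)=0$, it follows that $0\le v\le f<1$. The inequality between the
arithmetic and geometric means, together with $D_z\le V$, yields
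\[
4g\sqrt{uD_zX}\le2\tilde\gamma X+\tilde\kappa vu,\qquad
4g\sqrt{uD_\perp Y}\le\tilde\kappa(1-v)u+\frac{4g^2D_\perp}{\tilde\kappa(1-v)}\,W .
\]
We insert these bounds and Eq.~\eqref{eq:v} into Eq.~\eqref{eq:main}, and find
$\dot W\le\nu-[2\Gamma_1(1-f)+\dot v]W/(1-v)$. Thus $\widetilde W=W/(1-v)$ obeys
\[
\frac{d\widetilde W}{dt}\le-\frac{2\Gamma_1(1-f)}{1-v}\,(\widetilde W-W_*).
\]
Because $W\le\widetilde W$ and $\widetilde W(0)=W(0)$, integration proves
Eq.~\eqref{eq:W}. The product of a thermal field and cooled spins has
$W(0)=\nb+\frac12+\sum_k(3-P_k^2)/(4P_k)\le\nu/(2\Gamma_1)\le W_*$.

To see that the drive must be restricted, take one resonant sub-ensemble and
constant $F$. With $y=4g^2|\alpha|^2/(\gamma_1\gamma_2)$ and
$C=2g^2L/(\kappa\gamma_2)$, the fixed points of Eq.~\eqref{eq:mb} satisfy the
state equation of Ref.~\cite{Bonifacio},
\[
\frac{16g^2|F|^2}{\kappa^2\gamma_1\gamma_2}=y\Big(1+\frac C{1+y}\Big)^2 .
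\]
The region with three solutions begins at $C=8$, $y=3$, where both sides equal
$27$. For $\gamma_1\ll\kappa,\gamma_2$ the left-hand side tends to $16f$. Now
prepare product states on two different fixed points, and let $N\to\infty$ at
fixed $g\sqrt N$ and $F/\sqrt N$. Equation~\eqref{eq:main} holds for any solution
of Eq.~\eqref{eq:mb} and implies $\dot W\le\nu+4g^2VW/\tilde\kappa$. At any fixed
time, each state is therefore within $O(1)$ quanta of its own fixed point, while
the fixed points differ by a number of quanta of order $N$. The two states cannot
approach one trajectory at an $N$-independent rate, as Eq.~\eqref{eq:W} would
require.

\section{Error of the Coupled-Oscillator Model}\label{app:lin}

The exact means $\av a$ and $\beta_k=\av{J_k^-}/\sqrt{L_k}$ obey
\[
\partial_t\av a=-(\kappa/2+i\Delta_c)\av a-iF-i\sum_kG_k\beta_k,\qquad
\dot\beta_k=-(\gamma_{2k}+i\Delta_k)\beta_k-iG_k\av a+r_k,
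\]
with $G_k=g_k\sqrt{L_k}$ and $r_k=2ig_k\av{a(J_k^z+L_k/2)}/\sqrt{L_k}$. The
oscillator model omits $r_k$. If $h_k(t)$ is its propagator from $\beta_k$ to the
field, then
\begin{equation}
\av a-\alpha_L=\int_0^t\sum_kh_k(t-t')\,r_k(t')\,dt'.\label{eq:duh}
\end{equation}
We define $t_h=\int_0^\infty(\sum_k|h_k|^2)^{1/2}dt$. The couplings and detunings
form an anti-Hermitian matrix, so $t_h\le1/\min(\kappa/2,\Gamma_2)$.

We next bound $d_k$. Since $2\gamma_{2k}\ge\gamma_{1k}$, the quantity
$R_k=|\bar J_k|^2+M_k^2-L_k^2/4$ obeys $\dot R_k\le-\gamma_{1k}(R_k+d_k^2)$. Hence
$R_k\le0$ and $d_k\ge0$. The excitation number $I=|\alpha|^2+\sum_kd_k$ then obeys
$\dot I\le-\Gamma_1I+F_0^2/\tilde\kappa$, which gives
$\sqrt{D_z}\le F_0^2/(\tilde\kappa\Gamma_1\sqrt{\min_kL_k})$.

Now write $\av{a(J_k^z+L_k/2)}$ as $\av a(d_k+\av{\delta J_k^z})$ plus the
covariance of $a$ and $J_k^z$, whose modulus is at most $\sqrt{uy_k}$. With
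$\sqrt{uY}\le W_*/2$, this gives
\[
\Big(\sum_k|r_k|^2\Big)^{1/2}\le2g|\av a|\big(\sqrt{D_z}+\sqrt{W_*}\big)+gW_* .
\]
The mean $\av a$ is bounded by Appendix~\ref{app:W}. We insert
$|\av a|\le|\alpha_L|+|\av a-\alpha_L|$ and take the supremum, or the upper limit,
of Eq.~\eqref{eq:duh}. This proves Eq.~\eqref{eq:lin}.

For one sub-ensemble resonant with the resonator, let
$\bar\gamma=(\kappa/2+\gamma_2)/2$ and
$\omega_R^2=G_1^2-(\gamma_2-\kappa/2)^2/4>0$. Then
$|h_1|=G_1e^{-\bar\gamma t}|\sin\omega_Rt|/\omega_R$, and for a probe detuning
$\Delta=\Delta_c=\Delta_1$,
\begin{equation}
t_h=\frac{G_1\coth(\pi\bar\gamma/2\omega_R)}{G_1^2+\kappa\gamma_2/2},\qquad
\alpha_L(\infty)=\frac{-iF(\gamma_2+i\Delta)}{(\kappa/2+i\Delta)(\gamma_2+i\Delta)+G_1^2}.
\end{equation}

\section{Exact Stochastic Solution and Entanglement Threshold}\label{app:sde}

Assume Eq.~\eqref{eq:thr}. We first check that each $\rho_j$ remains a density
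matrix. Equation~\eqref{eq:sde} preserves Hermiticity and unit trace. We drop the
index $j$ and let $p$ be the upper-level population. The noise terms of $dp$ and
$ds$ are
\[
-(\gd)^{1/2}p\,(s\,d\xi^*+s^*d\xi)\quad\text{and}\quad
(\gd)^{1/2}\big[(p-|s|^2)\,d\xi-s^2d\xi^*\big].
\]
The commutators do not change $\delta=\det\rho_j=p(1-p)-|s|^2$. The dissipators
give it the drift $\gd(p^2-\delta)+\gu[(1-p)^2-\delta]+2\chi|s|^2$, and the It\^o
correction is $-(dp)^2-|ds|^2=-\gd(p^2-2|s|^2\delta)\,dt$. Altogether,
\[
d\delta=\big[\gu(1-p)^2+2\chi|s|^2+(2\gd|s|^2-\gamma_1)\delta\big]dt
-2(\gd)^{1/2}\delta\,(s\,d\xi^*+s^*d\xi).
\]
This is a linear equation for $\delta$ with a non-negative source, so variation of
constants gives $\delta\ge0$, that is, $\rho_j\ge0$. The spin variables are
therefore bounded. The equation for $\alpha$ is linear with bounded spin forcing
and additive noise, so the process exists for all times.

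Let $\Pi=|\alpha\rangle\langle\alpha|$ and $R=\Pi\otimes\bigotimes_j\rho_j$. We use
$a\Pi=\alpha\Pi$, $\partial_\alpha\Pi=(a^\dagger-\alpha^*)\Pi$, and
\[
\kappa(\nb+1)\mathcal D[a]\Pi+\kappa\nb\,\mathcal D[a^\dagger]\Pi
=-\frac\kappa2(\alpha\partial_\alpha+\alpha^*\partial_{\alpha^*})\Pi
+\kappa\nb\,\partial_\alpha\partial_{\alpha^*}\Pi .
\]
Equation~\eqref{eq:sde} has the It\^o products
\[
d\alpha\,d\alpha^*=\kappa\nb\,dt,\qquad d\alpha^2=0,\qquad
d\alpha\,d\rho_j=-ig_j(\sigma_j-s_j)\rho_j\,dt,\qquad
d\rho_j\otimes d\rho_l=0\quad(j\ne l).
\]
As $R$ is linear in each $\rho_j$, no other second-order terms occur in $dR$. The
terms of its drift without $g_j$ reproduce the free, driven and damped evolution
in Eq.~\eqref{eq:me}. The terms containing $g_j$ are
\[
-ig_j\big[s_j(a^\dagger-\alpha^*)+(\alpha^*\sigma_j+\alpha\sigma_j^\dagger)
+(a^\dagger-\alpha^*)(\sigma_j-s_j)\big]R+\mathrm{h.c.}
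\]
They come, in this order, from the drift of $\alpha$, the drift of $\rho_j$ and the
product $d\alpha\,d\rho_j$. The bracket equals
$a^\dagger\sigma_j+\alpha\sigma_j^\dagger$, and $\alpha R=aR$, so the expression is
$-ig_j[a^\dagger\sigma_j+\sigma_j^\dagger a,R]$. In the Fock basis the noise
coefficients of $dR$ are bounded, and the noise terms have zero mean. Hence
$\mathbb E[R]$ solves Eq.~\eqref{eq:me}, and it is classical by construction.

For the converse, start from $|0,e\rangle$, with no photons and all spins in the
upper level. Let $e_j$ denote the configuration with only spin $j$ lowered. Up to
$o(t)$, and for any drive and detunings,
\[
\langle1,e|\rho|1,e\rangle=\kappa\nb t,\qquad
\langle0,e_j|\rho|0,e_l\rangle=\delta_{jl}\gd_jt,\qquad
\langle0,e|\rho|1,e_j\rangle=ig_jt .
\]
Let $\rho^{T}$ be the partial transpose with respect to the field, and take
$|\phi\rangle=|1,e\rangle+i\sum_j(g_j/\gd_j)|0,e_j\rangle$. Then
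\[
\langle\phi|\rho^T|\phi\rangle=t\Big(\kappa\nb-\sum_jg_j^2/\gd_j\Big)+o(t).
\]
If Eq.~\eqref{eq:thr} fails, this is negative for small $t>0$. Separable states
have a positive partial transpose, so the state is entangled.

\section{Entanglement with a Thermal Field}\label{app:ent}

\textit{Exact equations.} Let $S=J^+/\sqrt N$ and $Z=2J^z/N=[S,S^\dagger]$, so that
$H=G(Sa+S^\dagger a^\dagger)$. Define $\hat c=i(Sa-S^\dagger a^\dagger)/2$ and the
means $n=\av{a^\dagger a}$, $B=\av{S^\dagger S}$, $c=\av{\hat c}$, $z=\av Z$ and
$q=(1-z)/2$. Equation~\eqref{eq:me} gives
\begin{align*}
\dot n&=\kappa(\nb-n)+2Gc, &
\dot c&=-(\kappa/2+\gamma_2)c+G[B+(n+1)z+e_1],\\
\dot q&=\gd-\gamma_1q+2Gc/N, &
\dot B&=-2\gamma_2(B-q)+\dot q+2G(zc+e_2).
\end{align*}
Here $e_1=\av{a^\dagger a(Z-z)}$ and $e_2=\frac12\av{\{\hat c,Z-z\}}$ are the
correlations that a second-order closure discards. With $\ell=c/n$ we have
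$E=B-\ell c$ and $\dot E=\dot B-2\ell\dot c+\ell^2\dot n$. Substitution yields
\begin{align}
\dot E&=-2(\gamma_2+G\ell)E+\gd+2\chi q+\frac{2Gc}N-2Gz\ell+\kappa\nb\ell^2+2G(e_2-\ell e_1),\label{eq:E}\\
\dot\ell&=Gz+G\,\frac{z+E+e_1}n-G\ell^2-\Big[\gamma_2+\kappa\Big(\frac\nb n-\frac12\Big)\Big]\ell,\label{eq:l}
\end{align}
with $E(0)=q_0$ and $\ell(0)=0$.

\textit{Fourth moments.} Write $\|A\|=\av{A^\dagger A}^{1/2}$, and let
$w_1=\|a^{\dagger2}\|$, $w_2=\|a^\dagger S\|$, $w_3=\|S^2\|$ and
$U=w_1^2+2w_2^2+w_3^2$. The commutators are
\[
i[H,a^{\dagger2}]=2iGa^\dagger S,\quad
i[H,a^\dagger S]=iG(S^2-a^{\dagger2}Z),\quad
i[H,S^2]=-2iG(Z-1/N)a^\dagger S .
\]
Since $|Z|\le1$, and $|Z-1/N|\le1$ on the range of $S$, the Hamiltonian contributes
at most $8Gw_2(w_1+w_3)\le4GU$ to $\dot U$. The resonator bath contributes at most
$\kappa(\nb+1)[4(n+1)+2B]$.

For the spin baths, with jump operators $o$, we use
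\[
\mathcal L^\dagger(A^\dagger A)=A^\dagger\mathcal L^\dagger(A)+\mathcal L^\dagger(A^\dagger)A+\sum_o[o,A]^\dagger[o,A].
\]
We have $\mathcal L^\dagger S=-\gamma_2S$ and $\mathcal L^\dagger S^2=-2\gamma_2S^2$,
so only the last sum can increase $U$. For $A=S$ it is at most
$\gd+2\chi\le2\gamma_2$. For $A=S^2$, a jump on spin $j$ has
$[o,S^2]=(2/N)[o,\sigma_j^\dagger](J^+-\sigma_j^\dagger)$, and the mean of the sum
is at most $8\gamma_2(\sqrt B+1)^2$. The spin baths thus contribute at most
$4\gamma_2(n+1)+16\gamma_2(B+1)$.

Now $n+1\le w_1\le\sqrt U$. Also $B^2\le\av{(S^\dagger S)^2}\le w_3^2+B$ and
$w_1^2\ge2$, so that $B+1\le w_3+2\le2\sqrt U$. Collecting the terms gives
\[
\partial_t\sqrt U\le2G\sqrt U+4\kappa(\nb+1)+18\gamma_2 .
\]
Initially $w_1^2=2(\nb+1)^2$, $w_2^2=(\nb+1)q_0$ and $w_3^2\le2q_0^2$. For
$t\le\tau$, Eq.~\eqref{eq:hyp} therefore implies
\[
\sqrt U\le e^{2\sqrt\epsilon}\big[\sqrt2(\nb+2)+4\epsilon(\nb+1)\big]\le2.1\,\nb .
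\]
This bounds both $\|a^\dagger a\|$ and $\|\hat c\|$, because
$\|a^\dagger a\|\le w_1$, $\|Sa\|\le w_2$ and
$\|S^\dagger a^\dagger\|^2\le w_1^2+w_2^2$.

\textit{Discarded correlations.} Let $\sigma_Z=\|Z-z\|$, so that
$|e_1|,|e_2|\le2.1\nb\sigma_Z$. From $i[H,Z]=-4G\hat c/N$ and the calculation
leading to Eq.~\eqref{eq:diss}, we get
$\partial_t\sigma_Z^2\le4\gamma_1/N+8G|e_2|/N$, with $\sigma_Z^2(0)\le4q_0/N$.
Hence
\[
\sigma_Z\le2\sqrt{(q_0+\gamma_1\tau)/N}+8.4\,G\tau\nb/N .
\]
The lower bound on $N$ in Eq.~\eqref{eq:hyp} now gives
\begin{equation}
|e_1|,|e_2|\le\epsilon G\tau,\qquad|2Gc/N|\le10^{-3}\epsilon G^2\tau .
\end{equation}
It follows that $q\le q_0+\gd\tau+10^{-3}\epsilon G^2\tau^2$ and
$z\ge1-2.01\epsilon$.

\textit{Integration.} Consider the largest initial part of $[0,\tau]$ on which
$n>0$ and $|E|\le1/2$. There, Eq.~\eqref{eq:l} gives $\dot\ell>0$ at $\ell=0$. Thus
$\ell\ge0$, $c\ge0$ and $n\ge\nb$, and Eq.~\eqref{eq:l} implies
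\[
G(1-2.01\epsilon)-G\ell^2-\frac\epsilon\tau\ell\ \le\ \dot\ell\ \le\ G(1+1.51\epsilon)+\frac\epsilon{2\tau}\ell .
\]
Integrating first the upper and then the lower inequality, we find
\[
(1-3\epsilon)Gt\le\ell\le(1+2\epsilon)Gt .
\]
We subtract $\dot E_0=\gd-2G^2t+\kappa\nb G^2t^2$ from Eq.~\eqref{eq:E}. The time
integrals of the moduli of the remaining terms are bounded as follows:
\[
\begin{array}{ll}
2(\gamma_2+G\ell)E: & 3.04\,\epsilon\sup|E|,\\[2pt]
2\chi q+2Gc/N: & 2\epsilon(q_0+\gd\tau)+0.01\,\epsilon G^2\tau^2,\\[2pt]
2G(z\ell-Gt): & 5.01\,\epsilon G^2\tau^2,\\[2pt]
\kappa\nb(\ell^2-G^2t^2): & 6\epsilon\,\kappa\nb G^2\tau^3/3,\\[2pt]
2G(e_2-\ell e_1): & 2.3\,\epsilon G^2\tau^2 .
\end{array}
\]
The last four entries sum to at most $7.4\,\epsilon E_+$. Since
$\sup|E|\le E_++\sup|E-E_0|$, we obtain
\[
\sup|E-E_0|\le\frac{10.44\,\epsilon E_+}{1-3.04\,\epsilon}\le12\,\epsilon E_+ .
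\]
Finally, $E_+\le3\epsilon$ gives $|E|<0.08$. The interval considered is therefore
all of $[0,\tau]$, which proves Result~3.

\section{Parameters}\label{app:par}

Both sets are taken from Ref.~\cite{Zhang} and have $T=293$~K,
$\gamma_s=2\pi\times0.157$~Hz and $n_s^{th}=\nb$. We read the cooling rates, which
are quoted there without a factor $2\pi$, in units of $\mathrm s^{-1}$.
\[
\begin{array}{l|cc}
 & \text{Rabi set} & \text{superradiance set}\\\hline
\omega_c/2\pi & 2.69\ \mathrm{GHz} & 3.18\ \mathrm{GHz}\\
\kappa/2\pi & 0.8\ \mathrm{MHz} & 13.8\ \mathrm{MHz}\\
\chi/2\pi & 2.6\ \mathrm{MHz} & 4.7\ \mathrm{MHz}\\
g/2\pi & 12\ \mathrm{Hz} & 83.1\ \mathrm{mHz}\\
N & 2.5\times10^{12} & 1.5\times10^{16}\\
\nb & 2269 & 1919\\
Ng^2/(\kappa\nb) & 1.246\times10^6\ \mathrm s^{-1} & 2.457\times10^4\ \mathrm s^{-1}
\end{array}
\]

For the Rabi oscillations and splitting, $\eta_s=10^4\,\mathrm s^{-1}$ gives
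$\Gamma_1=\gamma_1=1.448\times10^4\,\mathrm s^{-1}$,
$\gamma_2=1.634\times10^7\,\mathrm s^{-1}$ and $P=0.691$. The continuous probe of
Ref.~\cite{Zhang} corresponds to $F_0=9.96\times10^9\,\mathrm s^{-1}$. Then
$f=0.0955$, $W_*=4.37\times10^5$, $t_h=67.6$~ns, $\theta=0.0174$ and
$gt_hW_*=2.22$.

For the entanglement example, $Q=4\times10^4$ and $\eta_s=10^6\,\mathrm s^{-1}$
give $\kappa\nb=9.59\times10^8\,\mathrm s^{-1}$ and
$\gamma_2=1.684\times10^7\,\mathrm s^{-1}$. At $\tau=1$~ns the four terms of
Eq.~\eqref{eq:E0} are $2.23$, $1.00$, $-14.21$ and $4.54$ in units of $10^{-3}$.
The largest entry in the maximum in Eq.~\eqref{eq:hyp} is
$(\kappa+\gamma_2)\tau=0.0173$, and for $\epsilon=0.018$ the condition on the spin
number holds for $N\ge5.1\times10^{11}$.

\end{document}
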